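\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[all]{xy}
\usepackage[margin=1.1in]{geometry}

\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\End}{\operatorname{End}}
\newcommand{\Ext}{\operatorname{Ext}}
\newcommand{\rep}{\operatorname{rep}}
\newcommand{\Proj}{\operatorname{Proj}}
\newcommand{\SI}{\operatorname{SI}}
\newcommand{\GL}{\operatorname{GL}}
\newcommand{\PGL}{\operatorname{PGL}}
\newcommand{\Cl}{\operatorname{Cl}}
\newcommand{\Eff}{\operatorname{Eff}}
\newcommand{\ddim}{\operatorname{\mathbf{dim}}}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\QQ}{\mathbb Q}
\newcommand{\PP}{\mathbb P}
\newcommand{\dd}{\mathbf d}
\newcommand{\ee}{\mathbf e}
\newcommand{\M}{\mathcal M}
\newcommand{\E}{\mathcal E}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

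\begin{document}
\pagestyle{plain}

\title{Sharp geometric characterizations of the representation type of quivers and of finite-dimensional algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 16G20; Secondary 16G60, 14L24}
\keywords{Dense orbits, exceptional sequences, moduli spaces, rational invariants, representation type, semi-invariants}

\begin{abstract}
Chindris characterized the tame quivers by their moduli spaces, by the log-concavity of their weight multiplicities, and by their fields of rational invariants. We sharpen all three characterizations. First, we determine, for every acyclic quiver, exactly which moduli spaces are projective spaces. Second, we find the least $\kappa$ for which $\dim \SI(Q,\dd)_{N\theta}=O_{N,\theta}\bigl((\dim\SI(Q,\dd)_\theta)^\kappa\bigr)$: it is $0$, $N$ or $N^2$ according as $Q$ is Dynkin, Euclidean or wild. Third, we show that an arbitrary finite-dimensional algebra is tame if and only if the indecomposable components of its rank loci have unirational fields of invariants. Components of the representation varieties alone do not detect tameness, even in the absence of oriented cycles: we give a wild triangular algebra, with six vertices and one relation, for which each of them has a dense orbit.
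\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

The ground field $k$ is algebraically closed of characteristic zero, and all quivers are finite. A finite-dimensional algebra is \emph{tame} if its indecomposable modules of any given dimension lie in finitely many families parametrized by the affine line. By Drozd's theorem \cite{Dro}, every other algebra is \emph{wild}: classifying its modules involves classifying pairs of matrices.

In \cite[Theorem 1.1]{Chi}, C. Chindris proved that the following are equivalent for a connected quiver $Q$ without oriented cycles:
\begin{enumerate}
\item[(C1)] $kQ$ is tame;
\item[(C2)] every non-empty moduli space $\M(Q,\dd)^{ss}_\theta$ is a projective space;
\item[(C3)] every sequence $\{\dim_k\SI(Q,\dd)_{N\theta}\}_{N\geq0}$ is log-concave;
\item[(C4)] $k(\rep(Q,\dd))^{\GL(\dd)}\simeq k$ or $k(t)$ for every Schur root $\dd$.
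\end{enumerate}
He also carried the equivalence of (C1) and (C4) over to canonical algebras. Our aim is to find out how far each of the three geometric conditions can be pushed.

Our first result decides (C2) for each individual moduli space, whatever the type of $Q$. Write $K_r$ for the Kronecker quiver with $r$ arrows. An orthogonal exceptional pair $\E=(E_1,E_2)$ with $\dim_k\Ext^1_Q(E_2,E_1)=r$ gives an embedding $F_\E:\rep(K_r)\to\rep(Q)$. This and the other notions in the statement are recalled in Section \ref{QIT-sec}.

\begin{theorem}\label{proj-thm}
Let $Q$ be a quiver without oriented cycles, $\dd$ a $\theta$-semi-stable dimension vector, and $n\geq1$. Then $\M(Q,\dd)^{ss}_\theta\simeq\PP^n$ if and only if exactly one imaginary root $\ee$ occurs in the $\theta$-stable decomposition of $\dd$, and one of the following holds.
\begin{enumerate}
\item The root $\ee$ is isotropic and has multiplicity $n$.
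\item The root $\ee$ has multiplicity one, and there are an orthogonal exceptional pair $\E=(E_1,E_2)$, with $r=\dim_k\Ext^1_Q(E_2,E_1)\geq3$, and a dimension vector $\ee'$ of $K_r$ such that:
\begin{enumerate}
\item $\ee=\ee'(1)\ddim E_1+\ee'(2)\ddim E_2$, and $F_\E$ takes all semi-stable representations of dimension $\ee'$ to $\theta$-semi-stable representations;
\item either $r=n+1$ and $\ee'$ is in the Weyl group orbit of $(1,1)$, or $r=3$, $n=5$ and $\ee'$ is in the Weyl group orbit of $(2,2)$.
\end{enumerate}
\end{enumerate}
\end{theorem}

Case (1) contains the implication (C1)$\Rightarrow$(C2), first obtained by M. Domokos and H. Lenzing \cite{DL}. In case (2) the coordinates of $\ee$ have greatest common divisor at most two. So three times a non-isotropic imaginary Schur root violates (C2), which gives the converse, proved in \cite{Chi,Dom}. Later work has extended (C2), with products of projective spaces, to tame quasi-tilted algebras \cite{Bob} and to special biserial algebras \cite{CCKW}. On the wild side, the closest work is J. Fei's study of moduli spaces under passage to perpendicular categories \cite{Fei}, the reductions of Domokos \cite{Dom2}, and the computation of the index of Kronecker moduli in \cite{FRS}.

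We turn to (C3). Log-concavity implies $\dim_k\SI(Q,\dd)_{N\theta}\leq(\dim_k\SI(Q,\dd)_\theta)^N$. Call a real number $\kappa\geq0$ \emph{$N$-admissible} for $Q$ if for every integral weight $\theta$ there is a constant $c$ such that
$$
\dim_k\SI(Q,\dd)_{N\theta}\leq c\,\bigl(\dim_k\SI(Q,\dd)_\theta\bigr)^\kappa
\quad\text{for all $\theta$-semi-stable }\dd.
$$

\begin{theorem}\label{exp-thm}
Let $Q$ be a connected quiver without oriented cycles and let $N\geq2$. The least $N$-admissible number is $0$ if $Q$ is Dynkin, $N$ if $Q$ is Euclidean, and $N^2$ if $Q$ is wild.
\end{theorem}

Thus (C3) can be weakened to the existence, for a single $N$, of an admissible exponent smaller than $N^2$, and this threshold is optimal. The lower bounds come from the reciprocity argument of \cite{CDW}, which is also used in \cite{Chi}. The main point is the upper bound for wild quivers.

Finally, we consider (C4) for an arbitrary finite-dimensional algebra $\Lambda$, which we may assume to be given by a quiver with relations. For a finite-dimensional $\Lambda$-module $X$ and an integer $r\geq0$, set
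$$
\rep(\Lambda,\dd)_{X,r}=\{M\in\rep(\Lambda,\dd)\mid\dim_k\Hom_\Lambda(X,M)\geq r\}.
$$
This closed set is defined by a bound on the rank of one matrix, obtained from a projective presentation of $X$. We call its irreducible components \emph{rank components}. For $r=0$ they are the irreducible components of $\rep(\Lambda,\dd)$. An irreducible subvariety is \emph{indecomposable} if its general point is.

\begin{theorem}\label{alg-thm}
For every finite-dimensional algebra $\Lambda$, the following are equivalent:
\begin{enumerate}
\item $\Lambda$ is tame;
\item $k(C)^{\GL(\dd)}\simeq k$ or $k(t)$ for every $\dd$ and every indecomposable rank component $C\subseteq\rep(\Lambda,\dd)$;
\item $k(C)^{\GL(\dd)}$ is unirational over $k$ for all such $\dd$ and $C$.
\end{enumerate}
\end{theorem}

The implication $(1)\Rightarrow(2)$ follows from an argument of A. Carroll and Chindris \cite{CC}. The new implication is $(3)\Rightarrow(1)$, in which no bound on the transcendence degree is assumed. Its proof uses W. Crawley-Boevey's theory of modules of finite endolength \cite{CB1,CB2}.

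One would like to use only the components of $\rep(\Lambda,\dd)$ in (2). This is enough for quasi-tilted algebras and for strongly simply connected algebras \cite[Section 4]{Chi}. It is not enough in general, by an example of Chindris, R. Kinser and J. Weyman \cite{CKW}; see also \cite{KLa}. Those examples have loops. In the positive direction, \cite{CKW} shows that a connected algebra with a preprojective component, or a string algebra, is representation-finite as soon as all components have dense orbits. To our knowledge the case of triangular algebras, those whose quiver has no oriented cycles, has remained open. We settle it in the negative.

\begin{theorem}\label{example-thm}
Let $\Lambda$ be the algebra given by the quiver
$$
\xymatrix{
& & 1\ar[d]_{a}\ar[dr]^{c} & & \\
6\ar[r]_{q} & 5\ar[r]_{p} & 2\ar[r]_{b} & 3 & 4\ar[l]
}
$$
and the relation $ba=0$. Then $\Lambda$ is wild, but every irreducible component $C$ of every $\rep(\Lambda,\dd)$ has a dense orbit. Moreover, only finitely many of these components are indecomposable.
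\end{theorem}

For these components, $k(C)^{\GL(\dd)}=k$, the non-empty moduli spaces are points, and all weight spaces of semi-invariants have dimension at most one. Like the canonical algebras, $\Lambda$ is triangular of global dimension two. It has one relation, and its underlying graph has one cycle. Neither number can be lowered, by the results of \cite{Chi} on path algebras and on strongly simply connected algebras.

Section \ref{QIT-sec} collects what we need about semi-invariants of quivers. Theorems \ref{proj-thm} and \ref{exp-thm} are proved in Sections \ref{proj-sec} and \ref{exp-sec}. Sections \ref{rel-sec} and \ref{example-sec}, which can be read independently of these two, contain the proofs of Theorems \ref{alg-thm} and \ref{example-thm}.

\section{Quiver invariant theory}\label{QIT-sec}

In Sections \ref{QIT-sec}--\ref{exp-sec}, quivers have no oriented cycles. Our notation is that of \cite{Chi}. In particular,
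$$
\langle\dd,\ee\rangle=\sum_{i\in Q_0}\dd(i)\ee(i)-\sum_{a\in Q_1}\dd(ta)\ee(ha),
\qquad q(\dd)=\langle\dd,\dd\rangle,
$$
and $\SI(Q,\dd)_\theta$ is the space of semi-invariants of weight $\theta$ on $\rep(Q,\dd)$.

A representation $M$ is \emph{$\theta$-semi-stable} if $\theta(\ddim M)=0$ and $\theta(\ddim M')\leq0$ for all $M'\subseteq M$. It is \emph{$\theta$-stable} if, moreover, it is non-zero and the inequality is strict for $0\neq M'\neq M$. A dimension vector is called $\theta$-(semi-)stable if some representation of that dimension is. By \cite{King}, the normal projective variety
$$
\M(Q,\dd)^{ss}_\theta=\Proj\bigoplus_{N\geq0}\SI(Q,\dd)_{N\theta}
$$
is a good quotient of the semi-stable locus. If $\dd$ is $\theta$-stable, it has dimension $1-q(\dd)$ and function field $k(\rep(Q,\dd))^{\GL(\dd)}$. Every Schur root $\dd$ is stable for the weight $\langle\dd,\cdot\rangle-\langle\cdot,\dd\rangle$ \cite{S2}. For $K_r$, (semi-)stability refers to this weight unless another is specified.

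\subsection{Semi-invariants}
If $\langle\alpha,\dd\rangle=0$, each $V\in\rep(Q,\alpha)$ defines a determinantal semi-invariant $c^V\in\SI(Q,\dd)_{\langle\alpha,\cdot\rangle}$ \cite{S1}. It is non-zero at $M$ exactly when $M$ belongs to
$$
V^\perp=\{M\mid\Hom_Q(V,M)=\Ext^1_Q(V,M)=0\}.
$$
The following results are due to H. Derksen and Weyman. Parts (1)--(4) are in \cite{DW1}, and part (5), the generalized Fulton conjecture, is in \cite{DW2}.

\begin{theorem}\label{DW-thm}
Let $\alpha$ and $\dd$ be dimension vectors with $\langle\alpha,\dd\rangle=0$, and let $\theta$ be an integral weight.
\begin{enumerate}
\item The $c^V$ span $\SI(Q,\dd)_{\langle\alpha,\cdot\rangle}$. If $V'\subseteq V$ and $\langle\ddim V',\dd\rangle=0$, then $c^V=c^{V'}c^{V/V'}$ up to a non-zero scalar.
\item If $\dd$ is sincere and $\SI(Q,\dd)_\theta\neq0$, then $\theta=\langle\beta,\cdot\rangle=-\langle\cdot,\gamma\rangle$ for some dimension vectors $\beta$ and $\gamma$.
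\item \emph{(Reciprocity)} The spaces $\SI(Q,\dd)_{\langle\alpha,\cdot\rangle}$ and $\SI(Q,\alpha)_{-\langle\cdot,\dd\rangle}$ have the same dimension, denoted by $\alpha\circ\dd$.
\item \emph{(Saturation)} If $\dd$ is $\theta$-semi-stable, then $\SI(Q,\dd)_\theta\neq0$.
\item If $\alpha\circ\dd=1$, then $\alpha\circ(N\dd)=1$ for all $N\geq1$.
\end{enumerate}
\end{theorem}

\subsection{The $\theta$-stable decomposition}
Let $\dd$ be $\theta$-semi-stable. Its \emph{$\theta$-stable decomposition} is the list of dimension vectors of the $\theta$-stable Jordan--H\"older factors of a general representation.

\begin{theorem}[\cite{DW2}; see also \cite{Chi,CK}]\label{decomp-thm}
Suppose this list consists of the distinct roots $\dd_i$ with multiplicities $m_i$.
\begin{enumerate}
\item $\M(Q,\dd)^{ss}_\theta$ is the product of the symmetric powers $S^{m_i}(\M(Q,\dd_i)^{ss}_\theta)$.
\item The list for $N\dd$ is obtained by repeating each real or isotropic term $N$ times and multiplying each other term by $N$.
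\end{enumerate}
\end{theorem}

\subsection{Exceptional sequences}
A representation $E$ is \emph{exceptional} if $\End_Q(E)=k$ and $\Ext^1_Q(E,E)=0$. A sequence $\E=(E_1,\dots,E_m)$ of such representations is an \emph{orthogonal exceptional sequence} if $\Hom_Q(E_i,E_j)=0$ for $i\neq j$ and $\Ext^1_Q(E_i,E_j)=0$ for $i<j$. Let $Q_\E$ be the quiver with $\dim_k\Ext^1_Q(E_i,E_j)$ arrows from $i$ to $j$. There is an exact equivalence $F_\E$ from $\rep(Q_\E)$ to the category of representations filtered by the $E_i$.

Let $\ee'$ be a dimension vector of $Q_\E$ and let $\ee=\sum_i\ee'(i)\ddim E_i$. The functor $F_\E$ is realized by an equivariant morphism $f_\E:\rep(Q_\E,\ee')\to\rep(Q,\ee)$, and $\GL(\ee)\cdot\operatorname{Im}f_\E$ is open (see \cite[Section 5]{Chi}). Restriction along $f_\E$ takes semi-invariants of weight $\theta$ to semi-invariants of weight $\theta'$, where $\theta'(i)=\theta(\ddim E_i)$.

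\begin{theorem}[{\cite[Theorems 2.3 and 3.2]{S1}}]\label{perp-thm}
If $V$ is exceptional, then $V^\perp$ is the image of $F_\E$ for an orthogonal exceptional sequence $\E$ of length $|Q_0|-1$. For $\ee$ and $\ee'$ as above,
$$
\{M\in\rep(Q,\ee)\mid M\in V^\perp\}\simeq\GL(\ee)\times^{\GL(\ee')}\rep(Q_\E,\ee').
$$
\end{theorem}

\section{Proof of Theorem \ref{proj-thm}}\label{proj-sec}

We first show that the divisor class group of a moduli space determines how many vertices suffice to realize it.

\begin{proposition}\label{reduction-prop}
Let $\ee$ be $\theta$-stable, and assume that $Y=\M(Q,\ee)^{ss}_\theta$ has positive dimension. There are an orthogonal exceptional sequence $\E$ of length $1+\operatorname{rank}\Cl(Y)$ and a sincere $\theta'$-stable dimension vector $\ee'$ of $Q_\E$, with $\ee=\sum_i\ee'(i)\ddim E_i$, such that:
\begin{enumerate}
\item the restriction $\SI(Q,\ee)_{N\theta}\to\SI(Q_\E,\ee')_{N\theta'}$ is bijective for all $N\geq0$;
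\item the complement of the $\theta'$-semi-stable locus in $\rep(Q_\E,\ee')$ has codimension at least two.
\end{enumerate}
\end{proposition}

\begin{proof}
We use induction on $|Q_0|$. Passing to the support of $\ee$, we may assume that $\ee$ is sincere. Put $R=\rep(Q,\ee)$ and let $\pi:R^{ss}\to Y$ be the quotient map. The invariant prime divisors of $R$ are the zero sets $Z(g)$ of the irreducible semi-invariants $g$. Call $g$ \emph{removable} if $\pi(R^{ss}\setminus Z(g))$ contains a dense subset of every prime divisor of $Y$.

\smallskip
\noindent\underline{Case 1:} some $g$ is removable. We claim that every semi-invariant $\varphi\in k[R][1/g]$ of weight $N\theta$, with $N\geq0$, belongs to $k[R]$.

Let $B=\bigoplus_{j\geq0}\SI(Q,\ee)_{j\theta}$, a normal domain of dimension at least two. Choose $l\geq1$ such that the elements of $B_l$ have no common zero on $R^{ss}$. For $0\neq s\in B_l$, the invariant $\psi=\varphi^l/s^N$ is a rational function on $Y$. Suppose it had a pole along a prime divisor $\Delta$ meeting the affine open set $Y_s=\{s\neq0\}$. Since $g$ is removable, there would be a point $M\notin Z(g)$ with $s(M)\neq0$ such that $1/\psi$ is regular and zero at $\pi(M)$. This is impossible, as $\psi\circ\pi$ is regular at $M$. Hence $\psi$ is regular on $Y_s$, and $\varphi^l\in B[1/s]$. So $\varphi^l$ is regular on $\operatorname{Spec}B$ away from the vertex. By normality $\varphi^l\in B$, and the claim follows.

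The case $N=0$ of the claim shows that $g$ spans its weight space. By Theorem \ref{DW-thm}(1),(2), we may write $g=c^V$, where $\alpha=\ddim V$ satisfies $\alpha\circ\ee=1$. As $c^V\neq0$, the representation $V$ is semi-stable for $-\langle\cdot,\ee\rangle$. It is even stable. Otherwise $g$ would factor as $c^{V'}c^{V/V'}$, and both factors would be non-constant because their weights are non-zero and $\ee$ is sincere. By Theorem \ref{DW-thm}(5), the moduli space of $\alpha$ for this weight is a point. Thus $q(\alpha)=1$, and $V$ is exceptional.

Theorem \ref{perp-thm} now describes $R\setminus Z(g)$ as a homogeneous fiber space over a quiver with $|Q_0|-1$ vertices. Together with the claim, this gives (1) for that quiver. A general point of $R$ is $\theta$-stable and lies in $V^\perp$, so the new dimension vector is stable. The moduli space is unchanged, and we conclude by induction.

\smallskip
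\noindent\underline{Case 2:} no $g$ is removable. We take for $\E$ the simple representations, suitably ordered. A prime divisor contained in $R\setminus R^{ss}$ would be defined by a removable semi-invariant, so (2) holds. It remains to show that $\Cl(Y)$ has rank $|Q_0|-1$.

For each irreducible $g$ there is a prime divisor $\Delta_g$ in which $\Delta_g\cap\pi(R^{ss}\setminus Z(g))$ is not dense. The closed irreducible set $\pi(Z(g)\cap R^{ss})$ then contains $\Delta_g$. It is not all of $Y$, since the general fiber of $\pi$ is a single orbit. So it equals $\Delta_g$.

The map $Z(g)\mapsto\Delta_g$ is injective: if $Z(g')\neq Z(g)$ had the same image, then $(Z(g')\setminus Z(g))\cap R^{ss}$ would dominate $\Delta_g$. It is also surjective. Indeed, a prime divisor $\Delta$ is principal near its general point, so its preimage is there of pure codimension one, and one of the components dominates $\Delta$.

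For $\psi\in k(Y)^*$ we have $\operatorname{ord}_g(\psi\circ\pi)=\nu_g\operatorname{ord}_{\Delta_g}(\psi)$, where $\nu_g\geq1$ is independent of $\psi$. Moreover, up to scalars the elements of $k(Y)^*$ are exactly the Laurent monomials of weight zero in the irreducible semi-invariants. Sending $\Delta_g$ to $\nu_g$ times the weight of $g$ therefore identifies $\Cl(Y)\otimes\QQ$ with the span of all weights of semi-invariants. This span is the hyperplane $\{\sigma\mid\sigma(\ee)=0\}$, since a $\theta$-stable representation remains stable for all nearby weights in that hyperplane.
\end{proof}

\begin{lemma}\label{Kronecker-lemma}
Let $\ee$ be a stable dimension vector of $K_r$ with $q(\ee)<0$, and let $Y$ be its moduli space. Then $Y\simeq\PP^n$ if and only if either $r=n+1$ and $\ee$ is in the Weyl group orbit of $(1,1)$, or $r=3$, $n=5$ and $\ee$ is in the orbit of $(2,2)$.
\end{lemma}

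\begin{proof}
Note that $r\geq3$. By the reflection functors, $Y$ depends only on the Weyl group orbit of $\ee$. For $(1,1)$ it is $\PP^{r-1}$. For $r=3$ and $(2,2)$ it is $\PP^5$, because the semi-invariants are freely generated by the six coefficients of $\det(x_1A_1+x_2A_2+x_3A_3)$.

For the converse, note that a dimension vector with $q<0$ can be moved by the Weyl group to a vector $(a,b)$ with $2a\leq rb$ and $2b\leq ra$. By symmetry assume $1\leq a\leq b$. The function $rab-a^2-b^2$ is strictly increasing in $b$ on $[a,ra/2]$. Hence
\begin{equation}\label{min-eq}
-q\geq r-2,\quad\text{with equality only on the orbit of }(1,1).
\end{equation}
Suppose that $Y\simeq\PP^n$, and write $\ee=m\ee_0$ with $\ee_0$ indivisible.

Let $m\geq2$. The vector $\ee_0$ is semi-stable by reciprocity and saturation, and so stable, being indivisible. Let $M$ be stable of dimension $\ee_0$. By \cite{ALB}, smoothness of $Y$ at $M^{\oplus m}$ means that the ring of conjugation invariants of $1-q(\ee_0)\geq2$ matrices of size $m$ is a polynomial ring. This happens only for two matrices of size two (see \cite{Boc}). So $m=2$ and $q(\ee_0)=-1$. By \eqref{min-eq}, $r=3$ and $\ee_0$ is in the orbit of $(1,1)$.

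Let $m=1$. We compute the index of $Y$, as in \cite{FRS}. Semi-stable points are stable, and they form a principal $\PGL(\ee)$-bundle over $Y$. The character group of $\PGL(\ee)$ is generated by one weight $\theta_0$, with coordinates $\pm\ee(2)$ and $\mp\ee(1)$. Choose its sign so that $\ee$ is $\theta_0$-stable. The weights of the irreducible semi-invariants are then positive multiples of $\theta_0$. Since $\dim Y>0$, there are two non-proportional ones, so the unstable locus has codimension at least two. It follows that $\operatorname{Pic}(Y)=\ZZ\theta_0$. Up to sign, the canonical bundle corresponds to the determinant of the module $\rep(K_r,\ee)$, which is $\pm r\theta_0$. Hence $r=n+1$, that is, $-q(\ee)=r-2$. Now apply \eqref{min-eq}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{proj-thm}]
Consider the product in Theorem \ref{decomp-thm}(1). Real roots contribute points. The moduli space of an isotropic stable root is a normal unirational projective curve, hence $\PP^1$. Such a root with multiplicity $m$ therefore contributes $\PP^m$. The moduli space of any other root has dimension at least two, so its $m$-th symmetric power is singular for $m\geq2$. Since $\PP^n$ is not a product of two varieties of positive dimension, it remains to treat $Y=\M(Q,\ee)^{ss}_\theta$, where $\ee$ is $\theta$-stable and $q(\ee)<0$.

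Suppose that $Y\simeq\PP^n$. The sequence $\E$ of Proposition \ref{reduction-prop} is then a pair, so $Q_\E=K_r$, and $\theta'$ defines the usual stability for $\ee'$. Lemma \ref{Kronecker-lemma} gives $r\geq3$ and (b). Every semi-invariant of weight $N\theta'$ extends to one of weight $N\theta$, which gives (a).

Conversely, assume (a) and (b). By Lemma \ref{Kronecker-lemma}, the map $f_\E$ induces a morphism $\PP^n\to Y$. It is dominant because $\GL(\ee)\cdot\operatorname{Im}f_\E$ is open. It is generically injective because general representations are stable on both sides and $F_\E$ is fully faithful. A non-constant morphism from $\PP^n$ to a projective variety is finite. As $Y$ is normal, this finite birational morphism is an isomorphism.
\end{proof}

\section{Proof of Theorem \ref{exp-thm}}\label{exp-sec}

By reciprocity, fixing the weight and varying the dimension vector amounts to the opposite. Put $h_\alpha(\sigma)=\dim_k\SI(Q,\alpha)_\sigma$. Let $\Eff(\alpha)$ be the rational polyhedral cone of weights for which $\alpha$ is semi-stable. The next lemma upgrades a comparison of growth rates along the rays of this cone to a uniform inequality.

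\begin{lemma}\label{growth-lemma}
Let $\alpha$ be a dimension vector, $N\geq1$ and $\kappa\geq0$. Assume that
$$
\dim\M(Q,N\alpha)^{ss}_\sigma\leq\kappa\dim\M(Q,\alpha)^{ss}_\sigma
$$
for all integral $\sigma\in\Eff(\alpha)$. Then there is a constant $c$ such that $h_{N\alpha}(\sigma)\leq c\,h_\alpha(\sigma)^\kappa$ for all these $\sigma$.
\end{lemma}

\begin{proof}
We may assume that $\alpha$ is sincere. Let $\beta$ be $\alpha$ or $N\alpha$. By saturation, every integral point of $\Eff(\alpha)$ is the weight of a non-zero semi-invariant on $\rep(Q,\beta)$. Multiplying by it, we get
\begin{equation}\label{monotone-eq}
h_\beta(\sigma+\sigma')\geq h_\beta(\sigma)\quad\text{for integral }\sigma,\sigma'\in\Eff(\alpha).
\end{equation}

Cover $\Eff(\alpha)$ by finitely many rational simplicial cones, on each of which none of the functions $\sigma\mapsto\sigma(\gamma)$, $0\leq\gamma\leq N\alpha$, takes both signs. It is enough to treat one such cone, with integral generators $\sigma_1,\dots,\sigma_t$. After rescaling them, we may assume that the elements of $\SI(Q,\beta)_{\sigma_i}$ have no common zero on the $\sigma_i$-semi-stable locus, for both choices of $\beta$. As there are finitely many orderings of the generators, it is also enough to treat
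$$
\sigma=\sum_iy_i\sigma_i\quad\text{with }y_1\geq\dots\geq y_t\geq0.
$$
Set $x_i=\lfloor y_i\rfloor+1$ and $x_{t+1}=1$. Write $Y_j=\M(Q,\beta)^{ss}_{\sigma_1+\dots+\sigma_j}$, $n_j=\dim Y_j$ and $n_0=0$, and put
$$
\Phi_\beta=\prod_{j=1}^tx_j^{\,n_j-n_{j-1}}=\prod_{j=1}^t(x_j/x_{j+1})^{n_j}.
$$
The hypothesis gives $\Phi_{N\alpha}\leq\Phi_\alpha^\kappa$. So it suffices to bound $h_\beta(\sigma)/\Phi_\beta$ above and below by positive constants independent of $\sigma$.

By the choice of the cone, a representation is semi-stable for $\sigma_1+\dots+\sigma_j$ if and only if it is semi-stable for each summand. We thus have a morphism
$$
\phi_j:Y_j\to\prod_{i\leq j}\PP\bigl(\SI(Q,\beta)_{\sigma_i}^*\bigr).
$$
It is projective. It is also affine, since the preimage of a product of standard charts is the non-vanishing locus of a semi-invariant of weight $\sigma_1+\dots+\sigma_j$. So $\phi_j$ is finite, and its image has dimension $n_j$.

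For the lower bound, fix $0\neq s_j\in\SI(Q,\beta)_{\sigma_j}$. By what we just saw, we can choose successively $n_j-n_{j-1}$ ratios $s/s_j$, with $s\in\SI(Q,\beta)_{\sigma_j}$, so that all $n_t$ chosen ratios are algebraically independent. Take the monomials that have degree at most $x_j-1$ in the $j$-th group for each $j$, and multiply them by $\prod_js_j^{x_j-1}$. We obtain linearly independent semi-invariants of weight $\sum_j(x_j-1)\sigma_j$. By \eqref{monotone-eq},
$$
h_\beta(\sigma)\geq\prod_j\binom{x_j-1+n_j-n_{j-1}}{n_j-n_{j-1}}\geq\frac{\Phi_\beta}{n_t!}.
$$

For the upper bound, let $L_i$ be the pull-back under $\phi_t$ of the hyperplane class of the $i$-th factor. Put $n=n_t$ and $L=\sum_ix_iL_i$. The class $L$ is ample and base point free, and semi-invariants of weight $\sum_ix_i\sigma_i$ are sections of $L$. A non-degenerate $n$-dimensional subvariety of $\PP^{h-1}$ has degree at least $h-n$. Hence, using \eqref{monotone-eq} again,
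$$
h_\beta(\sigma)\leq h^0(Y_t,L)\leq L^n+n.
$$
The classes $L_1,\dots,L_j$ are pulled back from a variety of dimension $n_j$. So an intersection number $L_1^{a_1}\cdots L_t^{a_t}$ vanishes unless $a_1+\dots+a_j\leq n_j$ for all $j$. In that case
$$
x_1^{a_1}\cdots x_t^{a_t}=\prod_j(x_j/x_{j+1})^{a_1+\dots+a_j}\leq\Phi_\beta.
$$
Therefore $L^n\leq(L_1+\dots+L_t)^n\,\Phi_\beta$. As $\Phi_\beta\geq1$, the upper bound follows.
\end{proof}

\begin{proof}[Proof of Theorem \ref{exp-thm}]
Let $\kappa_0$ be $0$, $N$ or $N^2$, according to the type of $Q$. By Theorem \ref{decomp-thm}, a term $\gamma$ of the $\sigma$-stable decomposition of $\alpha$ contributes $1-q(\gamma)$ to $\dim\M(Q,\alpha)^{ss}_\sigma$. Its contribution to $\dim\M(Q,N\alpha)^{ss}_\sigma$ is $0$ if $\gamma$ is real, $N$ if $\gamma$ is isotropic, and
$$
1-N^2q(\gamma)\leq N^2(1-q(\gamma))
$$
otherwise. So Lemma \ref{growth-lemma} applies with $\kappa=\kappa_0$ to every $\alpha$.

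Fix $\theta$. There are finitely many possible supports, so it suffices to consider the $\theta$-semi-stable $\dd$ with a given support $Q'$. By Theorem \ref{DW-thm}, the restriction of $\theta$ to $Q'$ is $\langle\alpha,\cdot\rangle$ for a dimension vector $\alpha$ of $Q'$. This vector does not depend on $\dd$, since the form is non-degenerate. With $\sigma=-\langle\cdot,\dd\rangle$, reciprocity gives
$$
\dim_k\SI(Q,\dd)_\theta=h_\alpha(\sigma),\qquad\dim_k\SI(Q,\dd)_{N\theta}=h_{N\alpha}(\sigma).
$$
Hence $\kappa_0$ is $N$-admissible.

Now let $\kappa$ be $N$-admissible, and let $\alpha$ be an imaginary Schur root, stable for a weight $\sigma$. On the support of $\alpha$ we can write $\sigma=-\langle\cdot,\dd\rangle$, for a dimension vector $\dd$ of that subquiver. Apply the defining inequality to $\theta=\langle\alpha,\cdot\rangle$ and the vectors $l\dd$. It reads $h_{N\alpha}(l\sigma)\leq c\,h_\alpha(l\sigma)^\kappa$. Letting $l\to\infty$, we find
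$$
\kappa\geq\frac{\dim\M(Q,N\alpha)^{ss}_\sigma}{\dim\M(Q,\alpha)^{ss}_\sigma}.
$$
If $Q$ is Euclidean, the isotropic Schur root gives $\kappa\geq N$. If $Q$ is wild, it has a Schur root $\gamma$ with $q(\gamma)<0$. Taking $\alpha=m\gamma$ gives
$$
\kappa\geq\frac{1-N^2m^2q(\gamma)}{1-m^2q(\gamma)},
$$
and the right-hand side tends to $N^2$ as $m\to\infty$.
\end{proof}

\begin{remark}
Our constant $c$ depends on $\theta$ and $N$. We have not been able to decide whether one can always take $c=1$ with $\kappa=N^2$. Such an inequality would contain Theorem \ref{DW-thm}(5) as the case of multiplicity one.
\end{remark}

\section{Quivers with relations}\label{rel-sec}

Let $\Lambda$ be a finite-dimensional bound quiver algebra; oriented cycles are now allowed. By a \emph{family} we mean a closed irreducible $\GL(\dd)$-invariant subset $C$ of some $\rep(\Lambda,\dd)$ with $\dd\neq0$. The first lemma is the argument of \cite{CC}.

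\begin{lemma}\label{tame-lemma}
If $\Lambda$ is tame and $C$ is an indecomposable family, then $k(C)^{\GL(\dd)}\simeq k$ or $k(t)$.
\end{lemma}

\begin{proof}
There are finitely many morphisms $f_j:\mathbb A^1\to\rep(\Lambda,\dd)$ whose images together meet every orbit of indecomposable modules. So for some $j$ and some irreducible component $T$ of $f_j^{-1}(C)$, the action map $\GL(\dd)\times T\to C$ is dominant. It embeds $k(C)^{\GL(\dd)}$ into $k(T)$, and L\"uroth's theorem applies.
\end{proof}

\subsection{Rank components}
For a family $C$ and a finite-dimensional module $X$, put
$$
\hom_C(X)=\min\{\dim_k\Hom_\Lambda(X,M)\mid M\in C\}.
$$
The minimum is attained on a dense open subset of $C$. The values of $\hom_C$ on the indecomposable projective modules are the coordinates of $\dd$.

\begin{lemma}\label{rank-lemma}
For every family $C$ there are indecomposable rank components $C_1,\dots,C_s$ such that $\hom_C=\hom_{C_1}+\dots+\hom_{C_s}$.
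\end{lemma}

\begin{proof}
Consider all such expressions in which the $C_i$ are arbitrary families. Their dimension vectors $\dd_i$ add up to $\dd$, so we can choose an expression with $s$ maximal. Let
$$
Z_i=\bigcap_X\rep(\Lambda,\dd_i)_{X,\hom_{C_i}(X)}.
$$
Replace $C_i$ by an irreducible component of $Z_i$ that contains it. This does not change $\hom_{C_i}$.

Finitely many modules $X_1,\dots,X_l$ suffice to define $Z_i$. Let $X$ be their direct sum and let $r=\hom_{C_i}(X)$. The inequalities $\dim_k\Hom_\Lambda(X_j,M)\leq\hom_{C_i}(X_j)$, for $1\leq j\leq l$, define an open set that meets $C_i$. On this open set, $Z_i$ coincides with $\rep(\Lambda,\dd_i)_{X,r}$. Hence $C_i$ is a rank component.

Suppose that the decomposable modules were dense in $C_i$. Then for some decomposition $\dd_i=\dd'+\dd''$ into non-zero vectors, and some irreducible component $T$ of
$$
\{(M',M'')\in\rep(\Lambda,\dd')\times\rep(\Lambda,\dd'')\mid M'\oplus M''\in C_i\},
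$$
the set $\GL(\dd_i)\cdot T$ would be dense in $C_i$. The closures $C'$ and $C''$ of the two projections of $T$ are families, and $\hom_{C_i}=\hom_{C'}+\hom_{C''}$. This contradicts the maximality of $s$.
\end{proof}

\subsection{Modules of finite endolength}
In this subsection, modules may be infinite-dimensional. A \emph{finitely presented functor} is the cokernel $F$ of the map $\Hom_\Lambda(X_1,-)\to\Hom_\Lambda(X_0,-)$ induced by a homomorphism $X_0\to X_1$ of finite-dimensional modules. If $X_2$ is the cokernel of that homomorphism, we have an exact sequence
\begin{equation}\label{functor-eq}
0\to\Hom_\Lambda(X_2,-)\to\Hom_\Lambda(X_1,-)\to\Hom_\Lambda(X_0,-)\to F\to0.
\end{equation}
We use two known results. The first is Drozd's theorem in the form that includes infinite-dimensional modules; see \cite[Section 4]{CB1} or \cite{BSZ}. For the second, see \cite{CB2} and \cite[Sections 4.4 and 5.1]{Pre}.

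\begin{theorem}\label{endo-thm}\
\begin{enumerate}
\item If $\Lambda$ is not tame, there is a $\Lambda$-$k\langle x,y\rangle$-bimodule $P$, free of finite rank over $k\langle x,y\rangle$, such that $P\otimes_{k\langle x,y\rangle}-$ takes indecomposable modules of arbitrary dimension to indecomposable modules.
\item Let $G$ be an indecomposable $\Lambda$-module of finite length over $\End_\Lambda(G)$. Then $\End_\Lambda(G)$ is local. If every finitely presented functor that vanishes on $G$ also vanishes on a module $G'$, then $G'$ is a direct sum of copies of $G$.
\end{enumerate}
\end{theorem}

\begin{proof}[Proof of Theorem \ref{alg-thm}]
The implication $(1)\Rightarrow(2)$ is Lemma \ref{tame-lemma}, and $(2)\Rightarrow(3)$ is clear. Assume that $\Lambda$ is not tame. We construct a component that violates (3).

Let $P$ be as in Theorem \ref{endo-thm}(1), of rank $\rho$. Let $Y$ be a smooth projective plane curve of degree $\rho+2$. Its gonality is $\rho+1$ by Max Noether's theorem. So for $1\leq r\leq\rho$ the Abel--Jacobi map is injective on $S^r(Y)$. Consequently, every rational map from a unirational variety to $S^r(Y)$ is constant.

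Affine coordinates make $K=k(Y)$ into a $k\langle x,y\rangle$-module. Its endomorphism ring is $K$, so it is indecomposable. Thus $G=P\otimes_{k\langle x,y\rangle}K$ is an indecomposable $\Lambda$-module. The ring $E=\End_\Lambda(G)$ contains $K$, and $\dim_KG=\rho$. In particular, $G$ has finite length over $E$.

A choice of bases turns $G$ into a $K$-point of some $\rep(\Lambda,\dd)$, where $\dd$ has total dimension $\rho$. Let $C$ be the smallest family containing this point. Then $\dim_K\Hom_\Lambda(X,G)=\hom_C(X)$ for all finite-dimensional $X$. Choose $C_i\subseteq\rep(\Lambda,\dd_i)$ as in Lemma \ref{rank-lemma}. Let $G_i$ be the module given by the generic point of $C_i$; it is a vector space over $L_i=k(C_i)$ of dimension at most $\rho$. By \eqref{functor-eq},
$$
\dim_KF(G)=\sum_i\dim_{L_i}F(G_i)
$$
for every finitely presented functor $F$. Theorem \ref{endo-thm}(2) now gives an isomorphism of $\Lambda$-modules $G_1\simeq G^{(I)}$, for some non-empty set $I$.

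Let $U$ be a simple $E$-submodule of $G$. As $E$ is local, $\End_E(U)$ is the opposite of the division ring $E/\operatorname{rad}E$, and so it contains a copy of the $k$-algebra $K$. Let this copy act diagonally on $U^{(I)}$. All matrix entries of a $\Lambda$-endomorphism of $G^{(I)}$ lie in $E$. Such an endomorphism therefore preserves $U^{(I)}$ and commutes there with the action of $K$. This applies in particular to multiplication by the elements of $L_1$. Hence $U^{(I)}$ is an $L_1$-subspace of $G_1$, of some dimension $r$ with $1\leq r\leq\rho$, and we obtain a homomorphism of $k$-algebras
$$
K\longrightarrow\operatorname{Mat}_{r\times r}(L_1).
$$

Over an algebraic closure $\overline{L_1}$, its image can be put in triangular form. The diagonal entries are $r$ embeddings of $K$ into $\overline{L_1}$, that is, $r$ points of $Y(\overline{L_1})\setminus Y(k)$. Counted with multiplicities, they are permuted by the Galois group. They define an $L_1$-point of $S^r(Y)$ that is not a $k$-point, or equivalently a non-constant rational map
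$$
C_1\dashrightarrow S^r(Y).
$$
Orbits of $\GL(\dd_1)$ are unirational, so this map is constant on general orbits. It therefore factors through a model of $k(C_1)^{\GL(\dd_1)}$. That model has a non-constant rational map to $S^r(Y)$, so it is not unirational.
\end{proof}

\section{A wild triangular algebra with dense orbits}\label{example-sec}

Let $\Lambda$ be the algebra of Theorem \ref{example-thm}. We compare it with the path algebra of the tree $T$:
$$
\xymatrix{
6''\ar[r] & 5''\ar[r] & 2'' & 1\ar[l]_{a}\ar[d]^{c} & \\
6'\ar[r] & 5'\ar[r] & 2'\ar[r]_{b} & 3 & 4\ar[l]
}
$$
This is a star with center $3$ and arms having $1$, $3$ and $4$ vertices. It properly contains $\widetilde{\mathbb E}_7$, so it is wild.

Define an additive functor $F:\rep(T)\to\rep(\Lambda)$ by
$$
F(V)(i)=V(i')\oplus V(i'')\quad\text{for }i=2,5,6,
$$
with the other spaces unchanged. The arrows $p$ and $q$ act diagonally, $a$ maps into $V(2'')$, and $b$ is extended by zero on $V(2'')$. The construction is a variant of node splitting, whose geometry is studied in \cite{KLo}. Here the vertex $2$ is split together with the tail attached to it. A special module can use both copies of the tail in full. We will see that a general module uses each tail vertex in only one copy.

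We need one elementary observation. If $M$ is a $\Lambda$-module, then $\ker M(pq)\subseteq M(6)$ and $\ker M(p)\subseteq M(5)$ form a direct summand of $M$. Indeed, choose a complement to the first kernel, and extend its image under $M(q)$ to a complement to the second. The same argument applies to the arm $6'\to5'\to2'\to3$ of $T$. So the three maps along this arm are injective in every indecomposable representation $V$ with $V(3)\neq0$.

\begin{lemma}\label{wild-lemma}
The algebra $\Lambda$ is wild.
\end{lemma}

\begin{proof}
Given a $\Lambda$-module $M$, define a representation $H(M)$ of $T$ as follows. At $2''$, $5''$ and $6''$, take the kernels of $M(b)$, $M(bp)$ and $M(bpq)$. At $2'$, $5'$ and $6'$, take the quotients of $M(2)$, $M(5)$ and $M(6)$ by these kernels. Keep the other spaces. The relation $ba=0$ ensures that all arrows induce maps.

The functor $H$ is additive and preserves total dimension. If $V$ is indecomposable and $V(3)\neq0$, then $H(F(V))\simeq V$ by the observation above. So on these representations $F$ preserves indecomposability and is injective on isomorphism classes.

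Let $\ee$ be a Schur root of $T$ with $\langle\ee,\ee\rangle<0$; necessarily $\ee(3)\neq0$. The smallest family containing $F(\rep(T,\ee))$ is indecomposable. By Rosenlicht's theorem on rational quotients, its field of rational invariants has transcendence degree $1-\langle\ee,\ee\rangle\geq2$. By Lemma \ref{tame-lemma}, $\Lambda$ is not tame.
\end{proof}

\begin{proof}[Proof of Theorem \ref{example-thm}]
For a $\Lambda$-module $M$, consider the following subspaces of $M(2)$:
$$
K=\ker M(b),\qquad W_6=\operatorname{Im}M(pq)\ \subseteq\ W_5=\operatorname{Im}M(p).
$$
Call $M$ \emph{transversal} if for each $i\in\{5,6\}$ we have $W_i\cap K=0$ or $W_i+K=M(2)$.

Transversal modules are dense in $\rep(\Lambda,\dd)$. To see this, take any $M$ and replace $M(p)$ by $gM(p)$, with $g\in\GL(M(2))$. The relation still holds, and the resulting module is transversal for general $g$. So $M$ lies in the closure of the set of transversal modules.

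We now show that every transversal module $M$ is a direct sum of modules from one finite list. The summand in the observation above is supported on the arrow $6\to5$, which has three indecomposable representations. Removing it does not change $K$, $W_5$ or $W_6$. So we may assume that $M(p)$ and $M(q)$ are inclusions.

In the chain $0\subseteq W_6\subseteq W_5$, let $W^-$ be the last term that meets $K$ trivially. Let $W^+$ be the next term, or $M(2)$ if there is none. Then $W^++K=M(2)$, so there is a complement $U$ to $K$ with $W^-\subseteq U\subseteq W^+$. Each $W_i$ is contained in $U$ or contains it. In both cases
$$
W_i=(W_i\cap U)\oplus(W_i\cap K).
$$
Since $\operatorname{Im}M(a)\subseteq K$, we get $M\simeq F(V)$, where
$$
V(2')=U,\quad V(2'')=K,\quad V(i')=W_i\cap U,\quad V(i'')=W_i\cap K\quad(i=5,6).
$$
There are three cases.

\smallskip
\noindent\underline{Case 1:} $W_5\subseteq U$. Then $V(5'')=V(6'')=0$. So $V$ is a representation of a star with arms having $1$, $3$ and $2$ vertices, which is of type $\mathbb E_7$.

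\smallskip
\noindent\underline{Case 2:} $W_6\subseteq U\subseteq W_5$. Then $V(6'')=0$, and $5'\to2'$ acts as the identity. Contracting this arrow, we view $V$ as a representation of a star with arms having $1$, $2$ and $3$ vertices, again of type $\mathbb E_7$.

\smallskip
\noindent\underline{Case 3:} $U\subseteq W_6$. Then both $6'\to5'$ and $5'\to2'$ act as the identity. Contracting them leaves a star with arms having $1$, $1$ and $4$ vertices, which is of type $\mathbb D_7$.

\smallskip
By Gabriel's theorem, these three quivers have finitely many indecomposable representations. Their images under $F$, together with the three modules supported on $6\to5$, form the required list.

It follows that $\rep(\Lambda,\dd)$ has a dense subset consisting of finitely many orbits. So each irreducible component is the closure of the orbit of a transversal module. If the component is indecomposable, this module belongs to the finite list. Together with Lemma \ref{wild-lemma}, this proves the theorem.
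\end{proof}

\end{document}
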